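\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{cite}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
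\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\dif}{{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\pa}{\partial^\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[MHD limit with electric charge and ill-prepared data]
{The magnetohydrodynamic limit of the complete electromagnetic fluid system
with electric charge and ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the full compressible magnetohydrodynamic equations on the
three-dimensional torus from the complete electromagnetic fluid system as the
dielectric constant $\ep$ tends to zero. The convection current and the Coulomb
force are retained, and the initial electric field may be as large as
$\ep^{-1/2}$. Its energy turns into heat in an initial layer and changes the
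initial temperature of the limit flow. We prove convergence in $H^s$, $s\ge3$,
without loss of derivatives, and an error estimate of optimal order for smoother
limits. The estimate is uniform in the heat conductivity, and in the viscosity
down to the order $\ep^2(1+\|\bE_0^\ep\|_{L^\infty})^2$. Below this order it fails.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{S1}

An electrically conducting gas is pushed and heated by the electromagnetic field,
and it acts back on the field through the charges and currents that it carries.
This interaction is modelled by the complete electromagnetic fluid system
\cite{Im,K2}. Consider a perfect gas, and normalize the gas constant, the specific
heat, the magnetic permeability and the electric conductivity to one. The system is then
\begin{align}
&\p_t\rho+\dv(\rho\bu)=0,\label{c1}\\
&\rho(\p_t\bu+\bu\cdot\nabla\bu)+\nabla(\rho\theta)
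 =\dv\Psi(\bu)+\rho_{\rm e}\bE+\bJ\times\bH,\label{c2}\\
&\rho(\p_t\theta+\bu\cdot\nabla\theta)+\rho\theta\dv\bu
 =\kappa\Delta\theta+\Psi(\bu):\nabla\bu+|\bE+\bu\times\bH|^2,\label{c3}\\
&\ep\p_t\bE-\cu\bH+\bJ=0,\qquad \p_t\bH+\cu\bE=0,\label{c4}\\
&\p_t\rho_{\rm e}+\dv\bJ=0,\qquad \ep\dv\bE=\rho_{\rm e},\qquad\dv\bH=0.\label{c5}
\end{align}
Here $\rho,\bu,\theta$ are the density, velocity and temperature, $\bE$ and $\bH$
are the electric and magnetic fields, and $\rho_{\rm e}$ is the charge density.
The current and the viscous stress are
\[
\bJ=\rho_{\rm e}\bu+\bE+\bu\times\bH,\qquad
\Psi(\bu)=\mu(\nabla\bu+\nabla\bu^\top)+\lambda(\dv\bu)\mathbf I_3 .
\]
The constants $\mu,\lambda$ are the viscosities, $\kappa$ is the heat conductivity,
and $\ep>0$ is the dielectric constant. Setting $\ep=0$ gives $\rho_{\rm e}=0$ and
$\bJ=\cu\bH$, and leads to the full compressible magnetohydrodynamic (MHD)
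equations. This is the magnetohydrodynamic approximation.

The charge is an obstacle to justifying it. Kawashima \cite{K2} observed that in
three dimensions the equations for the electromagnetic unknowns are, as they stand,
neither symmetric nor strictly hyperbolic. He studied planar flows in which
$\rho_{\rm e}$ vanishes identically. For such flows Kawashima and Shizuta justified
the approximation locally in time \cite{KS1}, and globally for small data
\cite{KS2}. Small perturbations of a constant state in $\mathbb R^3$, with $\ep$
fixed, were studied by Xu \cite{Xu}.

In three dimensions the limit $\ep\to0$ was established by Jiang and Li for
isentropic flows \cite{JL1}, for viscous heat-conducting flows \cite{JL2}, and for
inviscid flows \cite{JL3}. They work with the simplified system obtained by deleting
the terms that contain $\rho_{\rm e}$, and with well-prepared data. The result
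closest to ours is \cite[Theorem 1.2]{JL2}. There $\mu,\kappa>0$ are fixed, the MHD
solution lies in $H^{s+2}$ with $s\ge4$, and an initial error of order $\ep$ in
$(\rho,\bu,\theta,\sqrt\ep\bE,\bH)$, measured in $H^s$, is shown to remain of order
$\ep$. In particular, the initial electric field has to be within $O(\sqrt\ep)$ of
the field determined by the MHD data.

In this paper we remove both restrictions. We keep all terms of
\eqref{c1}--\eqref{c5}, and we allow initial electric fields of size $\ep^{-1/2}$
that are unrelated to the other data. We also determine how much viscosity the error
estimate requires. The domain is
$\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$.

We eliminate $\rho_{\rm e}=\ep\dv\bE$; conservation of charge then follows from
\eqref{c4}. With $\bj^\ep=\bE^\ep+\bu^\ep\times\bH^\ep$ and a parameter
$\chi\in\{0,1\}$, we study
\begin{equation}\label{EM}
\left\{\begin{aligned}
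&\p_t\rho^\ep+\dv(\rho^\ep\bu^\ep)=0,\\
&\rho^\ep(\p_t\bu^\ep+\bu^\ep\cdot\nabla\bu^\ep)+\nabla(\rho^\ep\theta^\ep)
 =\dv\Psi(\bu^\ep)+\bj^\ep\times\bH^\ep+\chi\ep\,\bj^\ep\dv\bE^\ep,\\
&\rho^\ep(\p_t\theta^\ep+\bu^\ep\cdot\nabla\theta^\ep)+\rho^\ep\theta^\ep\dv\bu^\ep
 =\kappa\Delta\theta^\ep+\Psi(\bu^\ep):\nabla\bu^\ep+|\bj^\ep|^2,\\
&\ep(\p_t\bE^\ep+\chi\bu^\ep\dv\bE^\ep)-\cu\bH^\ep+\bj^\ep=0,\\
&\p_t\bH^\ep+\cu\bE^\ep=0,\qquad\dv\bH^\ep=0,
\end{aligned}\right.
\end{equation}
with initial data
\begin{equation}\label{data}
(\rho^\ep,\bu^\ep,\theta^\ep,\bE^\ep,\bH^\ep)|_{t=0}
=(\rho^\ep_0,\bu^\ep_0,\theta^\ep_0,\bE^\ep_0,\bH^\ep_0)\in H^s,\qquad\dv\bH_0^\ep=0 .
\end{equation}
For $\chi=1$ this is the complete system \eqref{c1}--\eqref{c5}. For $\chi=0$ it is
the simplified system of \cite{JL2}. The coefficients may depend on $\ep$. We
require that, for a constant $M\ge1$,
\begin{equation}\label{coef}
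0\le\mu\le M,\qquad -\tfrac23\mu\le\lambda\le M\mu,\qquad 0\le\kappa\le M .
\end{equation}

The limit equations have coefficients $(\bar\mu,\bar\lambda,\bar\kappa)$, also
subject to \eqref{coef}, and the corresponding stress $\bar\Psi$:
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\p_t\rho^0+\dv(\rho^0\bu^0)=0,\\
&\rho^0(\p_t\bu^0+\bu^0\cdot\nabla\bu^0)+\nabla(\rho^0\theta^0)
 =\dv\bar\Psi(\bu^0)+\cu\bH^0\times\bH^0,\\
&\rho^0(\p_t\theta^0+\bu^0\cdot\nabla\theta^0)+\rho^0\theta^0\dv\bu^0
 =\bar\kappa\Delta\theta^0+\bar\Psi(\bu^0):\nabla\bu^0+|\cu\bH^0|^2,\\
&\p_t\bH^0-\cu(\bu^0\times\bH^0)=\Delta\bH^0,\qquad\dv\bH^0=0 .
\end{aligned}\right.
\end{equation}
We put
\[
\bE^0=\cu\bH^0-\bu^0\times\bH^0,\qquad
\gamma=|\mu-\bar\mu|+|\lambda-\bar\lambda|+|\kappa-\bar\kappa| .
\]
When the coefficients are fixed, one simply takes $\gamma=0$.

By an \emph{$H^m$ solution} on $[0,T]$ we mean a solution in $C([0,T];H^m)$ with
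positive density and temperature. For \eqref{EM} we also require
$\mu\bu^\ep,\kappa\theta^\ep\in L^2(0,T;H^{m+1})$ and $\chi\ep|\bu^\ep|^2<1$. For
\eqref{MHD} we also require $\bar\mu\bu^0,\bar\kappa\theta^0,\bH^0\in L^2(0,T;H^{m+1})$.
The theory of symmetric hyperbolic-parabolic systems, recalled in Section \ref{S2},
gives the following.

\begin{prop}[\cite{VH,K1}]\label{Pa}
Let $m\ge3$ be an integer. Given $H^m$ data with positive density and temperature
and a divergence-free magnetic field, there is a maximal $T_*\in(0,\infty]$ such
that \eqref{MHD} has a unique $H^m$ solution on $[0,T]$ for every $T<T_*$.
\end{prop}

The initial layer is described by a vector field $\bA=\bA(x)$, which may depend on
$\ep$. The natural choice is $\bA=\bE^\ep_0-\bE^0(0)$ when this field is smooth
enough. Write $\|\cdot\|_m$ for the $H^m$ norm, and define
\begin{gather}
\bE^{\bA}=\bE^0+e^{-t/\ep}\bA,\qquad
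\theta^{\bA}=\theta^0-e^{-2t/\ep}\frac{\ep|\bA|^2}{2\rho^0},\qquad
\ell=\ep(1+\|\bA\|_{s+1}),\label{prof}\\
\cE(t)=\big\|\big(\rho^\ep-\rho^0,\ \bu^\ep-\bu^0,\ \theta^\ep-\theta^{\bA},\
\sqrt\ep(\bE^\ep-\bE^{\bA}),\ \bH^\ep-\bH^0\big)(t)\big\|_s .\nonumber
\end{gather}
Our first result is the error estimate.

\begin{thm}\label{T1}
Let $s\ge3$ be an integer, $M\ge1$ and $T>0$. There are positive constants
$\ep_0,\delta_0,K,C$, depending only on $s,M,T$, with the following property.
Let $\chi\in\{0,1\}$ and $0<\ep\le\ep_0$, and let both triples of coefficients
satisfy \eqref{coef}. Let $(\rho^0,\bu^0,\theta^0,\bH^0)$ be an $H^{s+2}$ solution of
\eqref{MHD} on $[0,T]$, and let $\bA\in H^{s+2}$, with
\begin{gather*}
\sup_{[0,T]}\|(\rho^0,\bu^0,\theta^0,\bH^0)\|_{s+2}+\|\bH^0\|_{L^2(0,T;H^{s+3})}
+\sqrt\ep\|\bA\|_{s+2}\le M,\\
\rho^0\ge1/M,\qquad\theta^0\ge1/M,\qquad\theta^{\bA}|_{t=0}\ge1/M .
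\end{gather*}
Assume that the data \eqref{data} satisfy $\cE(0)+\gamma\le\delta_0$ and
\begin{equation}\label{visc}
\sqrt\mu\ \ge\ \chi\ep\big(K+\|\bE^\ep_0\|_{L^\infty}\big).
\end{equation}
Then \eqref{EM}--\eqref{data} has a unique $H^s$ solution on $[0,T]$, and
\begin{gather}
\sup_{[0,T]}\cE+\|\bE^\ep-\bE^{\bA}\|_{L^2(0,T;H^s)}\le C(\cE(0)+\gamma+\ell),\label{rate}\\
\sup_{0\le t\le T}\big\|\bE^\ep(t)-\bE^0(t)-e^{-t/\ep}(\bE_0^\ep-\bE^0(0))\big\|_{s-1}
\le C(\cE(0)+\gamma+\ell).\label{rateE}
\end{gather}
\end{thm}

Convergence itself needs neither extra regularity nor any relation among the data.

\begin{thm}\label{T2}
Let $s\ge3$ be an integer and $\chi\in\{0,1\}$. Let $(\bar\mu,\bar\lambda,\bar\kappa)$
be fixed, let \eqref{coef} hold with a fixed $M$, and suppose that $\gamma\to0$ and
\[
(\rho^\ep_0,\bu^\ep_0,\theta^\ep_0,\sqrt\ep\bE^\ep_0,\bH^\ep_0)\to
(\rho_0,\bu_0,\theta_0,\bZ_0,\bH_0)\quad\text{in }H^s
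\]
as $\ep\to0$, where $\rho_0,\theta_0>0$. If $\chi=1$, suppose also that
$\ep(1+\|\bE_0^\ep\|_{L^\infty})=o(\sqrt\mu)$, which is automatic when $\bar\mu>0$.
Let $(\rho^0,\bu^0,\theta^0,\bH^0)$ be the $H^s$ solution of \eqref{MHD} on $[0,T_*)$
with initial value
\begin{equation}\label{jump}
\Big(\rho_0,\ \bu_0,\ \theta_0+\frac{|\bZ_0|^2}{2\rho_0},\ \bH_0\Big).
\end{equation}
Then, for every $T<T_*$ and all small $\ep$, the problem \eqref{EM}--\eqref{data} has
a unique $H^s$ solution on $[0,T]$. As $\ep\to0$,
\begin{align*}
(\rho^\ep,\bu^\ep,\bH^\ep)&\to(\rho^0,\bu^0,\bH^0)&&\text{in }C([0,T];H^s),\\
\Big(\theta^\ep+e^{-2t/\ep}\frac{|\bZ_0|^2}{2\rho^0},\ \sqrt\ep\bE^\ep-e^{-t/\ep}\bZ_0\Big)
&\to(\theta^0,0)&&\text{in }C([0,T];H^s),\\
\bE^\ep-\ep^{-1/2}e^{-t/\ep}\bZ_0&\to\bE^0&&\text{in }L^2(0,T;H^s).
\end{align*}
\end{thm}

Finally, the rate in \eqref{rate} and the condition \eqref{visc} are both of the
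right order, for every size of the layer. Let $\bB=(\sin x_3,\cos x_3,0)$, so that
$\cu\bB=\bB$. For any coefficients, \eqref{MHD} has the solution
\begin{equation}\label{Bel}
\rho^0=1,\qquad\bu^0=0,\qquad\theta^0=\tfrac12(3-e^{-2t}),\qquad\bH^0=\bE^0=e^{-t}\bB .
\end{equation}

\begin{thm}\label{T3}
Fix $s\ge3$, $T>0$ and the constant in \eqref{coef}. Take the solution \eqref{Bel},
$\gamma=0$, and $\bA=a\bB$ with $0\le a=a(\ep)\le\ep^{-1/2}$.

{\rm(i)} If $\cE(0)=0$, then $\|(\bH^\ep-\bH^0)(T)\|_{L^2}\ge c\ell$ for all small
$\ep$, where $c=c(s,T)>0$.

{\rm(ii)} Let $\chi=1$, and let $0<\mu=o(\ell^2)$ along a sequence $\ep\to0$. For every
$L>0$ there are arbitrarily small $\ep$ in this sequence and smooth data with
$\cE(0)\le C_s\ell$ such that either there is no $H^s$ solution on $[0,T]$, or the
left side of \eqref{rate} exceeds $L\ell$. The constant $C_s$ depends only on $s$, and
for these data $\ep(1+\|\bE_0^\ep\|_{L^\infty})$ is comparable to $\ell$.
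\end{thm}

\begin{rem}
The main theorem of \cite{JL2} is contained in the case $\chi=0$, $\bA=0$, $\gamma=0$ of
Theorem \ref{T1}. For fixed $\mu>0$, condition \eqref{visc} holds for all small $\ep$.
Hence the rate $O(\ep)$ persists for the complete system, and for any initial mismatch
$\bA$ of the electric field that is bounded in $H^{s+2}$. For the electric field,
\cite{JL2} gives the rate $O(\sqrt\ep)$ in $H^s$. Estimate \eqref{rateE} adds the rate
$O(\ep)$ in $H^{s-1}$. It also identifies the charge: if $\cE(0)+\gamma\to0$, then
$\rho_{\rm e}^\ep/\ep\to-\dv(\bu^0\times\bH^0)$ in $H^{s-2}$ for each $t>0$.
\end{rem}

\begin{rem}
The electric energy density is $\ep|\bE|^2/2$, so $\ep^{-1/2}$ is the largest size
compatible with bounded energy. By \eqref{jump}, this energy becomes heat at the point
where it was stored. If $\bZ_0\ne0$, the limit is therefore \emph{not} the MHD solution
with data $(\rho_0,\bu_0,\theta_0,\bH_0)$.
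\end{rem}

\begin{rem}
Heat conduction is never needed, and for $\chi=0$ viscosity is not needed either. For
$\chi=1$ one may take $\bar\mu=\bar\lambda=\bar\kappa=0$. If $\bA$ is bounded,
$\cE(0)=O(\ep)$, $\kappa\le\ep$ and $\ep^2\ll\mu\le\ep$, the complete system then
converges to the inviscid resistive MHD equations at the rate $O(\ep)$. All our results
concern finite time intervals.
\end{rem}

We now describe the proofs. The convection current $\ep\bu\dv\bE$ costs a derivative
in the usual energy estimate. The loss disappears if $\ep\bu\cdot(\bE\times\bH)$ is
subtracted from the electromagnetic energy. This multiplier is not new. It is the
secondary symmetrization that Trakhinin \cite{Tr} introduced for the vacuum Maxwell
equations, where multiples of the vanishing divergences are added by hand, in the spirit
of Godunov \cite{Go}. What we observe is that, when the free vector in that construction
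is the fluid velocity, the convection current is exactly the multiple of $\dv\bE$ that
is required. The Coulomb force also costs a derivative. We absorb it by the Ohmic and
viscous dissipations together, and this is the origin of \eqref{visc}.

In the layer the Joule heating has size $\ep^{-1}$. Its leading part is cancelled by
the temperature corrector in \eqref{prof}, which accompanies the usual exponential
corrector for $\bE$. The layer then enters the stability estimate only through
$\int\|\bE\|_s^2\dif t$, which is bounded. We prove that estimate in a norm with a
frequency parameter, so that it also yields Theorem \ref{T2} by a variant of the
regularization argument of Bona and Smith \cite{BS}.

Related limits have been studied for other models without the charge terms. Fan, Li and
Nakamura \cite{FLN} combined $\ep\to0$ with the low Mach number limit in a bounded
domain, for well-prepared data. For incompressible fluids there is a large literature,
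which includes global results and general data; see \cite{AIM,DS,AHH} and the account in
\cite{HIS}. Those incompressible models have no temperature, so the effect \eqref{jump}
does not arise in them. We know of no earlier justification of the limit for
\eqref{c1}--\eqref{c5} in three dimensions with the charge terms retained.

\medskip
We close the introduction with notation and some standard inequalities.

(1) We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm
of $L^2(\mathbb T^3)$, with Euclidean norms on vectors, matrices and tuples. We set
$f_\alpha=\pa f$ and $\|f\|_m^2=\sum_{|\alpha|\le m}\|f_\alpha\|^2$, and abbreviate
$L^p(0,T;H^m)$ to $L^pH^m$. For a parameter $n\ge1$ and $m\in\{s-1,s\}$, let
\[
\nn{f}_m^2=\|f\|_m^2+n^2\|f\|_{m-1}^2 .
\]

(2) Since $s\ge3$, the space $H^{s-1}$ is an algebra contained in $L^\infty$. It acts by
multiplication on $H^{s-2}$, and
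$\|fg\|_s\le C(\|f\|_{s-1}\|g\|_s+\|f\|_s\|g\|_{s-1})$; see \cite{K1,Ma}. Hence, with
constants independent of $n$,
\begin{gather}
\nn{fg}_s\le C\big(\|f\|_{s-1}+n^{-1}\|f\|_s\big)\nn{g}_s\le C\|f\|_s\nn{g}_s,\label{m1}\\
\nn{fg}_{s-1}\le C\|f\|_{s-1}\nn{g}_{s-1}.\label{m2}
\end{gather}
We also use the commutator estimate
\begin{equation}\label{m3}
\|[\pa,f]g\|\le C\|f\|_s\|g\|_{m-1},\qquad|\alpha|\le m,\quad1\le m\le s .
\end{equation}

(3) Let $f,g$ be bounded in $H^s$ and take values in a compact convex set near which
$\Phi$ is smooth. Then $\Phi(f)$ is bounded in $H^s$, and the mean value formula and
\eqref{m1} give
\begin{equation}\label{m4}
\nn{\Phi(f)-\Phi(g)}_s\le C\nn{f-g}_s .
\end{equation}
Moreover, $\|\Phi(f)\|_{s+1}\le C(1+\|f\|_{s+1})$ by Moser's inequality.

Section \ref{S2} contains the symmetrization, local existence, the error system and the
computation of the layer. Theorems \ref{T1} and \ref{T2} are proved in Section
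\ref{S3}, and Theorem \ref{T3} in Section \ref{S4}.

\section{Local existence and derivation of the error system}\label{S2}

From now on we drop the superscript $\ep$ from the solution of \eqref{EM}, and we write
$V=(\rho,\bu,\theta)$ and $Y=(V,\bE,\bH)$. After division of the momentum and temperature
equations by $\rho$, the evolution equations in \eqref{EM} read $\cP_\ep(Y)=0$, where
\[
\cP_\ep(Y)=\begin{pmatrix}
\p_tV+\sum_i\cA_i(V)\p_iV-\rho^{-1}\cL V-\rho^{-1}\mathcal S\\
\ep(\p_t\bE+\chi\bu\dv\bE)-\cu\bH+\bj\\
\p_t\bH+\cu\bE
\end{pmatrix}.
\]
Here $\bj=\bE+\bu\times\bH$ and
\begin{gather*}
\cL V=(0,\ \dv\Psi(\bu),\ \kappa\Delta\theta),\qquad
\mathcal S=(0,\ \bj\times\bH+\chi\ep\,\bj\dv\bE,\ \Psi(\bu):\nabla\bu+|\bj|^2),\\
\cA_i(V)=\begin{pmatrix}u_i&\rho e_i^\top&0\\
\frac\theta\rho e_i&u_i\mathbf I_3&e_i\\0&\theta e_i^\top&u_i\end{pmatrix},\qquad
\cA_0(V)=\operatorname{diag}\Big(\frac\theta\rho,\ \rho\mathbf I_3,\ \frac\rho\theta\Big),
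\end{gather*}
with $e_1,e_2,e_3$ the standard basis. The matrices $\cA_0\cA_i$ are symmetric. Let
$\cP_0$ denote the same operator with $\ep=0$ and with the coefficients
$(\bar\mu,\bar\lambda,\bar\kappa)$, and let $\bar\cL$ be its version of $\cL$. A solution
of \eqref{MHD} satisfies $\cP_0(Y^0)=0$, where $Y^0=(V^0,\bE^0,\bH^0)$.

The electromagnetic part is handled by the following identity; compare
\cite[Section 2]{Tr}.

\begin{lem}\label{Lsym}
For vector fields $\bv,\bF,\bG$, put
\begin{gather*}
\bP=\ep(\p_t\bF+\bv\dv\bF)-\cu\bG,\qquad\bQ=\p_t\bG+\bv\dv\bG+\cu\bF,\\
\mathfrak e(\bF,\bG)=\tfrac12(\ep|\bF|^2+|\bG|^2)-\ep\bv\cdot(\bF\times\bG),\\
\bT(\bF,\bG)=\ep\bF\otimes\bF+\bG\otimes\bG-\tfrac12(\ep|\bF|^2+|\bG|^2)\mathbf I_3 .
\end{gather*}
Then
\begin{multline}\label{id}
\bP\cdot(\bF+\bv\times\bG)+\bQ\cdot(\bG-\ep\bv\times\bF)\\
=\p_t\mathfrak e+\dv(\bF\times\bG+\bT\bv)+\ep\p_t\bv\cdot(\bF\times\bG)-\bT:\nabla\bv .
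\end{multline}
Moreover, $2\mathfrak e$ lies between $(1\pm\sqrt\ep|\bv|)(\ep|\bF|^2+|\bG|^2)$.
\end{lem}

\begin{proof}
The terms on the left that contain time derivatives add up to
\[
\tfrac12\p_t(\ep|\bF|^2+|\bG|^2)-\ep\bv\cdot\p_t(\bF\times\bG).
\]
The remaining terms add up to
\[
\dv(\bF\times\bG)+\ep\bv\cdot(\bF\dv\bF+\cu\bF\times\bF)+\bv\cdot(\bG\dv\bG+\cu\bG\times\bG).
\]
Since $\bF\dv\bF+\cu\bF\times\bF=\dv(\bF\otimes\bF-\frac12|\bF|^2\mathbf I_3)$, and likewise
for $\bG$, the last two terms equal $\bv\cdot\dv\bT$. This proves \eqref{id}. The bounds
on $\mathfrak e$ follow from $2\sqrt\ep|\bF||\bG|\le\ep|\bF|^2+|\bG|^2$.
\end{proof}

We recall the local existence theorem for composite systems
\cite[Theorem 2.9]{K1}; see also \cite{VH}. It is stated there on the whole space, and
its proof by energy estimates and iteration is the same on the torus. Consider
\begin{equation}\label{comp}
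\begin{aligned}
A^0_1(y,z)\p_ty+\textstyle\sum_iA^i(y,z)\p_iy&=f_1(y,z,\nabla z),\\
A^0_2(y,z)\p_tz-\textstyle\sum_{i,k}B^{ik}(y,z)\p_i\p_kz&=f_2(y,z,\nabla y,\nabla z),
\end{aligned}
\end{equation}
where all functions are smooth for $(y,z)$ in an open convex set $\mathcal O$. Assume
that all the matrices are symmetric, that $B^{ik}=B^{ki}$, and that $A^0_1$, $A^0_2$ and
$\sum B^{ik}\xi_i\xi_k$ ($\xi\neq0$) are positive definite. Let the data lie in $H^s$,
$s\ge3$, and take values in a compact subset of $\mathcal O$. Then there is a unique
solution in $C([0,t_0];H^s)$ with $z\in L^2(0,t_0;H^{s+1})$. The time $t_0>0$ depends only
on the compact set and on a bound for the $H^s$ norm of the data.

\begin{prop}\label{Pb}
Let $s\ge3$ and $\ep>0$. Assume \eqref{coef}, with $\mu>0$ if $\chi=1$. If the data
\eqref{data} take values in $\mathcal O=\{\rho>0,\ \theta>0,\ \chi\ep|\bu|^2<1\}$, then
\eqref{EM} has a unique local $H^s$ solution. It can be continued as long as it remains
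bounded in $H^s$ with values in a compact subset of $\mathcal O$.
\end{prop}

\begin{proof}
Put $\bv=\chi\bu$ and add $\bv\dv\bH$ to the left side of the equation for $\bH$. Then
$\p_t\dv\bH+\dv(\bv\dv\bH)=0$. Thus $\dv\bH$ remains zero, and the modified system is
equivalent to \eqref{EM}.

The left side of \eqref{id} equals
$\bF\cdot(\bP+\ep\bv\times\bQ)+\bG\cdot(\bQ-\bv\times\bP)$. Apply \eqref{id} with constant
$\bv$ and compare the coefficients of the derivatives. This shows that the coefficient
matrices of the operator
\[
(\bF,\bG)\mapsto(\bP+\ep\bv\times\bQ,\ \bQ-\bv\times\bP)
\]
are the Hessians in $(\bF,\bG)$ of $\mathfrak e$ and of the components of
$\bF\times\bG+\bT\bv$. They are therefore symmetric, and the first is positive definite
when $\ep|\bv|^2<1$. So an invertible combination of the equations for $\bE$ and $\bH$ is
symmetric hyperbolic, and it contains no derivative of $V$.

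Multiply the equations for $V$ by $\cA_0$. Put $\bu$ into $z$ if $\mu>0$, put $\theta$
into $z$ if $\kappa>0$, and put all other unknowns into $y$. The only term in the fluid
equations that contains a derivative of $(\bE,\bH)$ is the Coulomb force. It is present
only when $\mu>0$, and then it belongs to $f_2$. Since $\mu+\lambda\ge0$, the system has
the form \eqref{comp}.
\end{proof}

Next we compare $Y$ with an approximate solution $Y^a=(V^a,\bE^a,\bH^a)$ such that
$\dv\bH^a=0$ and
\begin{equation}\label{res}
\cP_\ep(Y^a)=\big(R_1+(0,\sqrt\mu R_2,\sqrt\kappa R_3),\ R_4,\ R_5\big).
\end{equation}
Set $W=(N,\bU,\Theta)=V-V^a$, $\bF=\bE-\bE^a$, $\bG=\bH-\bH^a$ and
$\bj^a=\bE^a+\bu^a\times\bH^a$. Then
\begin{equation}\label{jdiff}
\bj-\bj^a=\bF+\bu\times\bG+\bU\times\bH^a .
\end{equation}
Subtracting \eqref{res} from $\cP_\ep(Y)=0$ gives the error system
\begin{align}
&\p_tW+\sum_i\cA_i(V)\p_iW-\frac1\rho\cL W
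 =\chi\ep\Big(0,\frac{\bj}{\rho}\dv\bF,0\Big)+f-R_1+(0,\sqrt\mu g_2,\sqrt\kappa g_3),\label{e1}\\
&\ep(\p_t\bF+\chi\bu\dv\bF)-\cu\bG+\bF=\bh-R_4,\label{e2}\\
&\p_t\bG+\cu\bF=-R_5,\qquad\dv\bG=0,\label{e3}
\end{align}
where
\begin{align*}
f&=-\sum_i\big(\cA_i(V)-\cA_i(V^a)\big)\p_iV^a+(0,f_2,f_3),\\
f_2&=\frac{\bj\times\bH}{\rho}-\frac{\bj^a\times\bH^a}{\rho^a}
 +\chi\ep\Big(\frac{\bj}{\rho}-\frac{\bj^a}{\rho^a}\Big)\dv\bE^a,\\
f_3&=\frac{\Psi(\bu+\bu^a):\nabla\bU+(\bj+\bj^a)\cdot(\bj-\bj^a)}{\rho}
 +\Big(\frac1\rho-\frac1{\rho^a}\Big)\big(\Psi(\bu^a):\nabla\bu^a+|\bj^a|^2\big),\\
g_2&=\Big(\frac1\rho-\frac1{\rho^a}\Big)\frac{\dv\Psi(\bu^a)}{\sqrt\mu}-R_2,\qquad
g_3=\Big(\frac1\rho-\frac1{\rho^a}\Big)\sqrt\kappa\Delta\theta^a-R_3,\\
\bh&=-\bu\times\bG-\bU\times\bH^a-\chi\ep\,\bU\dv\bE^a .
\end{align*}
If $\mu=0$, then $\Psi=0$ by \eqref{coef}, and we set $g_2=R_2=0$.

Our approximate solutions are obtained by attaching a layer to a smooth background. We
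write $\phi(t)=e^{-t/\ep}$.

\begin{lem}\label{Llay}
Let $\ep\le1$, and let $\bar Y=(\bar V,\bar\bE,\bar\bH)$ and $\bA$ satisfy
$\bar\rho\ge1/\Lambda$ and
\[
\sup_{[0,T]}\big(\|(\bar V,\bar\bH)\|_{s+2}+\|\bar\bE\|_{s+1}+\|\p_t\bar V\|_s\big)
+\|\p_t\bar\bE\|_{L^2H^s}+\sqrt\ep\|\bA\|_{s+2}\le\Lambda .
\]
Put $\vartheta=\ep|\bA|^2/(2\bar\rho)$ and
\begin{equation}\label{Ya}
Y^a=(\bar\rho,\ \bar\bu,\ \bar\theta-\phi^2\vartheta,\ \bar\bE+\phi\bA,\ \bar\bH).
\end{equation}
Then $\cP_\ep(Y^a)-\cP_0(\bar Y)=(Q_1,Q_4,Q_5)$, where
$Q_4=\ep\p_t\bar\bE+\chi\ep\bar\bu\dv\bE^a$ and
\[
\|(Q_1,Q_5)\|_{L^1H^s}+\|Q_4\|_{L^2H^s}\le C_\Lambda(\ell+\gamma).
\]
If $\bar\rho\bar\theta\ge c$ on $[0,T]$ and $\bar\rho\theta^a\ge c$ at $t=0$, then
$\bar\rho\theta^a\ge c-C_\Lambda\ep$ on $[0,T]$. The constant $C_\Lambda$ depends only on
$\Lambda,s,M,T$.
\end{lem}

\begin{proof}
Changing the coefficients in $\cP_0(\bar Y)$ to $(\mu,\lambda,\kappa)$ contributes
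$O(\gamma)$ to $Q_1$ in $L^\infty H^s$. So we may assume $\gamma=0$. Since
$\ep\phi'+\phi=0$, we obtain the stated $Q_4$ and $Q_5=\phi\cu\bA$. The density component
of $Q_1$ vanishes. With $\bar\bj=\bar\bE+\bar\bu\times\bar\bH$ we have
$\bj^a=\bar\bj+\phi\bA$, and the velocity component is
\[
-\frac1{\bar\rho}\big[\phi^2\nabla(\bar\rho\vartheta)+\phi\bA\times\bar\bH
+\chi\ep\,\bj^a\dv\bE^a\big].
\]
In the temperature component, the term $-(\phi^2)'\vartheta=\phi^2|\bA|^2/\bar\rho$ cancels
the part of $|\bj^a|^2/\bar\rho$ that is quadratic in $\bA$. What remains is
\[
-\phi^2\Big(\p_t\vartheta+\dv(\vartheta\bar\bu)-\frac\kappa{\bar\rho}\Delta\vartheta\Big)
-\frac{2\phi}{\bar\rho}\bA\cdot\bar\bj .
\]
Let $a=\|\bA\|_{s+1}$. We have $\|\vartheta\|_{s+2}+\|\p_t\vartheta\|_s+\ep a^2\le C_\Lambda$.
Therefore
\[
\|(Q_1,Q_5)\|_s\le C_\Lambda\big(\ep+(1+a)\phi\big),\qquad
\|Q_4\|_s\le\ep\|\p_t\bar\bE\|_s+C_\Lambda\ep(1+a).
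\]
As $\int_0^T\phi\,\dif t\le\ep$, the estimate follows. Finally, with $p=\bar\rho\bar\theta$,
\[
\bar\rho\theta^a=(1-\phi^2)p(t)+\phi^2(\bar\rho\theta^a)|_{t=0}+\phi^2(p(t)-p(0))
\ge c-C_\Lambda t\phi^2\ge c-C_\Lambda\ep.\qedhere
\]
\end{proof}

\section{Uniform energy estimates and proofs of Theorems \ref{T1} and \ref{T2}}\label{S3}

Put $\beta_Y=\|\bE\|_s+\sqrt\mu\|\bu\|_{s+1}+\sqrt\kappa\|\theta\|_{s+1}$. We call
$Y\in C([0,T];H^s)$ \emph{$M$-bounded} if $\dv\bH=0$ and
\[
\rho,\theta\ge1/M,\qquad\sup_{[0,T]}\|(V,\sqrt\ep\bE,\bH)\|_s\le M,\qquad
\|\beta_Y\|_{L^2(0,T)}\le M .
\]
The error and the residual \eqref{res} are measured by
\begin{gather*}
X=\nn{(W,\sqrt\ep\bF,\bG)}_s,\qquad
\cD=\nn{(\bF,\sqrt\mu\nabla\bU,\sqrt\kappa\nabla\Theta)}_s,\\
r_1=\nn{(R_1,R_5)}_s,\qquad r_2=\nn{(R_2,R_3)}_{s-1}+\nn{R_4}_s,\qquad
r=\|r_1\|_{L^1(0,T)}+\|r_2\|_{L^2(0,T)} .
\end{gather*}
Both theorems rest on the following stability result. Its constants do not depend on the
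parameter $n$ in the norms.

\begin{prop}\label{P31}
Let $s\ge3$, $M\ge1$ and $T>0$. There are positive constants $\ep_1,\delta_1,K,C_1$,
depending only on $s,M,T$, with the following property. Let $\ep\le\ep_1$ and $n\ge1$, and
assume \eqref{coef}. Let $Y^a$ be $M$-bounded and satisfy \eqref{res} and
\begin{equation}\label{extra}
\sup_{[0,T]}\|(V^a,\sqrt\ep\bE^a)\|_{s+1}\le Mn .
\end{equation}
If the data \eqref{data} satisfy \eqref{visc} and $X(0)+r\le\delta_1$, then \eqref{EM} has
a unique $H^s$ solution on $[0,T]$, and
\begin{equation}\label{stab}
\sup_{[0,T]}X+\|\cD\|_{L^2(0,T)}\le C_1(X(0)+r).
\end{equation}
\end{prop}

We first deduce the two theorems from this proposition.

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{MHD}, $\p_tV^0$ is bounded in $L^\infty H^s$, and $\p_t\bH^0$ is bounded in
$L^\infty H^s\cap L^2H^{s+1}$. Hence $\p_t\bE^0$ is bounded in
$L^\infty H^{s-1}\cap L^2H^s$. Apply Lemma \ref{Llay} with $\bar Y=Y^0$. Then
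$\theta^a=\theta^{\bA}$ and $\bE^a=\bE^{\bA}$, and $\theta^a$ has a uniform positive lower
bound for small $\ep$. Also $\|\phi\bA\|_{L^2H^s}\le\sqrt\ep\|\bA\|_s\le M$. So $Y^a$
satisfies the hypotheses of Proposition \ref{P31} with $n=1$, with a larger constant in
place of $M$, with $R_2=R_3=0$, and with $r\le C(\ell+\gamma)$. Since $\ell\le C\sqrt\ep$
and $\cE\le X\le2\cE$, we obtain existence and \eqref{rate} when $\ep_0$ and $\delta_0$ are
small.

By \eqref{e2},
\[
\ep\p_t\bF+\bF=\cu\bG-\chi\ep\bu\dv\bF+\bh-\ep\p_t\bE^0-\chi\ep\bu^0\dv\bE^{\bA}.
\]
By \eqref{rate}, the right side is bounded in $L^\infty H^{s-1}$ by
$C(\cE(0)+\gamma+\ell)$. Duhamel's formula gives the same bound for $\bF-\phi\bF(0)$. This
is \eqref{rateE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: regularization.}
Let $S_n$ be the Fourier multiplier with symbol $\varphi(\xi/n)$, where
$\varphi\in C_c^\infty(\mathbb R^3)$ is real, even and equal to one on the unit ball. The
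function $(1-S_n)f$ has no frequencies below $n$. Hence, for $m\in\{s-1,s\}$ and $f\in H^m$,
\begin{equation}\label{S1n}
\nn{(1-S_n)f}_m\le C\|f\|_m,\qquad\lim_{n\to\infty}\nn{(1-S_n)f}_m=0 .
\end{equation}
We also need a version of Friedrichs' lemma: for $f\in H^s$ and $g\in H^{s-1}$,
\begin{equation}\label{S2n}
\nn{[S_n,f]g}_s\le C\|f\|_s\|g\|_{s-1},\qquad\lim_{n\to\infty}\nn{[S_n,f]g}_s=0 .
\end{equation}
To prove it, write $S_n$ as convolution on $\mathbb R^3$ with
$\mathcal K_n(y)=n^3\mathcal K(ny)$, where $\mathcal K$ is a Schwartz function. Then
\[
[S_n,f]g(x)=-\int_0^1\!\!\int_{\mathbb R^3}\mathcal K_n(y)\,
y\cdot\nabla f(x-\tau y)\,g(x-y)\,\dif y\,\dif\tau .
\]
Since $H^{s-1}$ is a translation invariant algebra,
$\|[S_n,f]g\|_{s-1}\le Cn^{-1}\|f\|_s\|g\|_{s-1}$. Next,
$\p_i([S_n,f]g)=[\p_iS_n,f]g-(\p_if)S_ng$. The same formula with the kernel
$\p_i\mathcal K_n$ bounds this in $H^{s-1}$ by $C\|f\|_s\|g\|_{s-1}$. This proves the
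inequality in \eqref{S2n}. The limit follows by density, because the commutator vanishes
for large $n$ when $f$ and $g$ are trigonometric polynomials.

\emph{Step 2: the residual of the background.}
Fix $T<T_*$ and put $\bar Y=S_nY^0$. For large $n$, the functions $\bar\rho$ and
$\bar\theta$ have a positive lower bound independent of $n$. In
$\cP_0(\bar Y)=\cP_0(\bar Y)-S_n\cP_0(Y^0)$ the linear terms with constant coefficients
cancel. Three kinds of terms remain.

(a) The first order terms are
\[
\big(\cA_i(\bar V)-\cA_i(V^0)\big)\p_i\bar V-[S_n,\cA_i(V^0)]\p_iV^0 .
\]
We have $\|\bar V\|_{s+1}\le Cn$. By \eqref{m1}, \eqref{m4}, \eqref{S1n} and \eqref{S2n},
the norm $\nn{\cdot}_s$ of these terms is uniformly bounded and tends to zero for each $t$.

(b) The Lorentz force, the two heating terms and the term $\bu\times\bH$ in Ohm's law give
sums of expressions
\[
\big[\Phi(S_nZ)q(S_nZ')-\Phi(Z)q(Z')\big]+(1-S_n)\big(\Phi(Z)q(Z')\big).
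\]
Here $Z=(V^0,\bH^0)\in C([0,T];H^s)$ and $Z'=(\bE^0,\sqrt{\bar\mu}\nabla\bu^0)\in L^2H^s$.
The function $\Phi$ is smooth, and $q$ is a monomial of degree at most two; in Ohm's law
$q=1$. By \eqref{m1}, \eqref{m4} and \eqref{S1n}, the norm $\nn{\cdot}_s$ of such an
expression is at most $C(1+\|Z'\|_s)^{\deg q}$ and tends to zero for almost every $t$.

(c) With $w=\bar\cL V^0\in L^2H^{s-1}$, the diffusion terms give
\[
-\Big(\frac1{\bar\rho}-\frac1{\rho^0}\Big)S_nw+\frac1{\rho^0}(1-S_n)w-(1-S_n)\frac w{\rho^0}.
\]
By \eqref{m2}, \eqref{m4} and \eqref{S1n}, its norm $\nn{\cdot}_{s-1}$ is at most
$C\|w\|_{s-1}$ and tends to zero for almost every $t$. Its velocity component is present
only if $\bar\mu>0$, and its temperature component only if $\bar\kappa>0$. In those cases
$\mu\ge\bar\mu/2$, respectively $\kappa\ge\bar\kappa/2$, for small $\ep$.

We assign (a) and (b) to $R_1$, except that the term from Ohm's law goes to $R_4$. We write
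(c) as $(0,\sqrt\mu R_2,\sqrt\kappa R_3)$. By dominated convergence, the contribution of
$\cP_0(\bar Y)$ to $r$ tends to zero as $n\to\infty$, uniformly for small $\ep$.

\emph{Step 3: conclusion.}
Define $Y^a$ by \eqref{Ya} with $\bA=\ep^{-1/2}S_n\bZ_0$, so that
$\vartheta=|S_n\bZ_0|^2/(2\bar\rho)$. Since $\p_tY^0\in C([0,T];L^2)$, Lemma \ref{Llay}
applies with some $\Lambda=\Lambda(n)$. The additional contribution to $r$ is at most
$C(n)(\sqrt\ep+\gamma)$.

At $t=0$ we have $\bar\rho\theta^a\to\rho_0\theta_0$ uniformly as $n\to\infty$, by
\eqref{jump}. So Lemma \ref{Llay} gives a positive lower bound for $\theta^a$ that is
independent of $n$, provided $n$ is large and $\ep\le\ep(n)$. Moreover
$\|\vartheta\|_s\le C$ and $\|\vartheta\|_{s+1}\le Cn$. It follows that
\begin{gather*}
\|(V^a,\sqrt\ep\bE^a,\bH^a)\|_s+n^{-1}\|(V^a,\sqrt\ep\bE^a)\|_{s+1}\le C+C(n)\sqrt\ep,\\
\|\beta_{Y^a}\|_{L^2(0,T)}\le C+C(n)(\sqrt\ep+\sqrt\gamma),
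\end{gather*}
with $C$ independent of $n$. Thus, for large $n$ and $\ep\le\ep(n)$, the function $Y^a$ is
$M'$-bounded and satisfies \eqref{extra} with a constant $M'$ independent of $n$. Condition
\eqref{visc} holds for small $\ep$ by assumption.

Fix $n$ and let $\ep\to0$. By \eqref{jump}, $(W,\sqrt\ep\bF,\bG)(0)$ converges in $H^s$ to
\[
(1-S_n)\big(\rho_0,\bu_0,\theta^0(0),\bZ_0,\bH_0\big)
+\Big(0,0,\frac{|S_n\bZ_0|^2}{2S_n\rho_0}-\frac{|\bZ_0|^2}{2\rho_0},0,0\Big).
\]
Using \eqref{S1n}, \eqref{m4} and Step 2, we obtain
\[
\lim_{n\to\infty}\limsup_{\ep\to0}\,(X(0)+r)=0 .
\]
Proposition \ref{P31} now gives existence on $[0,T]$ for small $\ep$, and
\[
\lim_{n\to\infty}\limsup_{\ep\to0}
\Big(\sup_{[0,T]}\|(W,\sqrt\ep\bF,\bG)\|_s+\|\bF\|_{L^2H^s}\Big)=0 .
\]
It remains to remove the regularization from $Y^a$. As $n\to\infty$,
$(\bar V,\bar\bH,\vartheta)$ tends to $(V^0,\bH^0,|\bZ_0|^2/(2\rho^0))$ in $C([0,T];H^s)$,
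and $\bar\bE$ tends to $\bE^0$ in $L^2H^s$. Also $S_n\bZ_0\to\bZ_0$ in $H^s$, and
$\|\ep^{-1/2}\phi\|_{L^2(0,T)}\le1$. Finally, for fixed $n$,
$\sqrt\ep\bar\bE\to0$ in $C([0,T];H^s)$ as $\ep\to0$. The triangle inequality gives all the
stated limits.
\end{proof}

The proof of Proposition \ref{P31} is based on the following a priori estimate.

\begin{lem}\label{L32}
Let $\ep\le1$ and $T'\le T$, and assume \eqref{coef}. Let $Y$ be an $H^s$ solution of
\eqref{EM} on $[0,T']$ with $\sqrt\ep|\bu|\le1/2$, and let $Y^a$ satisfy \eqref{res} and
\eqref{extra}. Suppose that both are $M$-bounded on $[0,T']$. There are $K$ and $C_1$,
depending only on $s,M,T$, such that \eqref{visc} implies
\[
\sup_{[0,T']}X+\|\cD\|_{L^2(0,T')}\le C_1(X(0)+r).
\]
\end{lem}

\begin{proof}
The constants $c,C$ below depend only on $s,M,T$. Put $b=1+\beta_Y+\beta_{Y^a}$. Then
\[
\int_0^{T'}b^2\,\dif t\le C,\qquad\|\bj\|_s+\|\bj^a\|_s\le Cb .
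\]

\emph{Step 1: pointwise bounds.}
We have
\[
\ep\p_t\bE+\bE=\cu\bH-\bu\times\bH-\chi\ep\bu\dv\bE .
\]
The right side is bounded in $H^2\subset L^\infty$, because $\sqrt\ep\|\bE\|_s\le M$.
Duhamel's formula gives $\|\bj(t)\|_{L^\infty}\le K+\|\bE_0^\ep\|_{L^\infty}$ for a constant
$K=K(s,M)$. With this choice of $K$, condition \eqref{visc} yields
\begin{equation}\label{jinf}
\chi\ep\|\bj(t)\|_{L^\infty}\le\sqrt\mu .
\end{equation}
Also $\|\cL V\|_2\le Cb$ and $\|\mathcal S\|_2\le Cb^2$, since $s\ge3$. The equation for $V$
then gives
\begin{equation}\label{Vt}
\|\p_tV\|_{L^\infty}\le Cb^2 .
\end{equation}

\emph{Step 2: the source terms.}
By \eqref{m1} and \eqref{extra}, multiplication by $\p_iV^a$ or by $\ep\dv\bE^a$ is bounded
for the norm $\nn{\cdot}_s$, uniformly in $n$. By \eqref{jdiff} and \eqref{m4},
\[
\nn{\bj-\bj^a}_s\le\cD+CX,\qquad
\nn{\cA_i(V)-\cA_i(V^a)}_s+\nn{1/\rho-1/\rho^a}_s\le CX .
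\]
Using \eqref{m1} and $|\lambda|\le M\mu$, we find $\nn{f_2}_s\le C(\cD+bX)$ and
$\nn{f_3}_s\le C(b\cD+b^2X)$. Together with \eqref{m2} this gives
\begin{equation}\label{src}
\nn{f}_s\le C(b\cD+b^2X),\qquad\nn{(g_2,g_3)}_{s-1}\le CbX+r_2,\qquad\nn{\bh}_s\le CX .
\end{equation}

In the next two steps, $m\in\{s-1,s\}$ and $|\alpha|\le m$. For $|\alpha|=s$ the energy
identities are justified by mollification in $x$ and Friedrichs' lemma. Indeed, the
coefficients are Lipschitz in $x$ and satisfy \eqref{Vt}. The right sides lie in
$L^1_tL^2_x$, apart from terms in $L^2_tH^{-1}_x$ that occur only in the equations for
components belonging to $L^2_tH^1_x$.

\emph{Step 3: the fluid variables.}
Apply $\pa$ to \eqref{e1} and take the inner product with $\cA_0W_\alpha$, where all
matrices are evaluated at $V$. Since $\cA_0\cA_i$ is symmetric,
\[
\frac12\frac{\dif}{\dif t}\langle\cA_0W_\alpha,W_\alpha\rangle=\sum_{k=1}^5\mathcal I_k,
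\]
where
\begin{align*}
\mathcal I_1&=\frac12\Big\langle\Big(\p_t\cA_0+\sum_i\p_i(\cA_0\cA_i)\Big)W_\alpha,W_\alpha\Big\rangle
 -\sum_i\langle[\pa,\cA_i]\p_iW,\cA_0W_\alpha\rangle,\\
\mathcal I_2&=\langle\dv\Psi(\bU_\alpha),\bU_\alpha\rangle
 +\kappa\langle\Delta\Theta_\alpha,\Theta_\alpha/\theta\rangle
 +\langle[\pa,1/\rho]\cL W,\cA_0W_\alpha\rangle,\\
\mathcal I_3&=\chi\ep\langle\bj\dv\bF_\alpha,\bU_\alpha\rangle
 +\chi\ep\langle[\pa,\bj/\rho]\dv\bF,\rho\bU_\alpha\rangle,\\
\mathcal I_4&=\sqrt\mu\langle\pa g_2,\rho\bU_\alpha\rangle
 +\sqrt\kappa\langle\pa g_3,\rho\Theta_\alpha/\theta\rangle,\\
\mathcal I_5&=\langle\pa(f-R_1),\cA_0W_\alpha\rangle .
\end{align*}
Write $X_m=\|(W,\sqrt\ep\bF,\bG)\|_m$ and
$\cD_m=\|(\bF,\sqrt\mu\nabla\bU,\sqrt\kappa\nabla\Theta)\|_m$. By \eqref{Vt} and \eqref{m3},
\[
\mathcal I_1\le Cb^2X_m^2,\qquad\mathcal I_5\le C\|f-R_1\|_mX_m .
\]
In $\mathcal I_2$ we integrate by parts, and we use $\mu+\lambda\ge0$, \eqref{m3} and
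$\|\cL W\|_{m-1}\le C\cD_m$. This gives
\[
\mathcal I_2\le-\mu\|\nabla\bU_\alpha\|^2-c\kappa\|\nabla\Theta_\alpha\|^2+C\cD_mX_m .
\]
The first term of $\mathcal I_3$ equals
$-\chi\ep\langle\bF_\alpha,\nabla(\bj\cdot\bU_\alpha)\rangle$. By \eqref{jinf}, \eqref{m3} and
$\|\nabla\bj\|_{L^\infty}\le Cb$,
\[
\mathcal I_3\le\sqrt\mu\|\bF_\alpha\|\|\nabla\bU_\alpha\|+Cb\cD_mX_m
\le\tfrac12\|\bF_\alpha\|^2+\tfrac\mu2\|\nabla\bU_\alpha\|^2+Cb\cD_mX_m .
\]
In $\mathcal I_4$ we integrate by parts once if $\alpha\ne0$, and obtain
\[
\mathcal I_4\le C\|(g_2,g_3)\|_{m-1}(\cD_m+X_m).
\]
Adding these bounds, we get
\begin{multline}\label{fluid}
\frac12\frac{\dif}{\dif t}\langle\cA_0W_\alpha,W_\alpha\rangle
+\frac\mu2\|\nabla\bU_\alpha\|^2+c\kappa\|\nabla\Theta_\alpha\|^2-\frac12\|\bF_\alpha\|^2\\
\le C\big(b^2X_m+b\cD_m+\|f-R_1\|_m\big)X_m+C\|(g_2,g_3)\|_{m-1}(\cD_m+X_m).
\end{multline}

\emph{Step 4: the electromagnetic field.}
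We use Lemma \ref{Lsym} for $(\bF_\alpha,\bG_\alpha)$ with $\bv=\chi\bu$. By \eqref{e2} and
\eqref{e3},
\[
\bP=-\bF_\alpha+\bP',\qquad\bP'=\pa(\bh-R_4)-\ep[\pa,\bv]\dv\bF,\qquad\bQ=-\pa R_5 .
\]
Integrating \eqref{id} over $\mathbb T^3$ gives
\begin{align*}
\frac{\dif}{\dif t}\int\mathfrak e(\bF_\alpha,\bG_\alpha)\,\dif x+\|\bF_\alpha\|^2
={}&-\langle\bF_\alpha,\bv\times\bG_\alpha\rangle+\langle\bP',\bF_\alpha+\bv\times\bG_\alpha\rangle\\
&-\langle\pa R_5,\bG_\alpha-\ep\bv\times\bF_\alpha\rangle\\
&-\ep\langle\p_t\bv,\bF_\alpha\times\bG_\alpha\rangle
+\langle\bT(\bF_\alpha,\bG_\alpha),\nabla\bv\rangle .
\end{align*}
By \eqref{m3}, $\|\bP'\|\le\|\bh-R_4\|_m+CX_m$. By \eqref{Vt}, the last line is at most
$Cb^2X_m^2$. Hence
\begin{multline}\label{field}
\frac{\dif}{\dif t}\int\mathfrak e(\bF_\alpha,\bG_\alpha)\,\dif x+\|\bF_\alpha\|^2\\
\le C\big(b^2X_m+\cD_m+\|R_5\|_m\big)X_m+C\|\bh-R_4\|_m(\cD_m+X_m).
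\end{multline}

\emph{Step 5: summation.}
Define
\[
\Gamma=\Big(\sum_{|\alpha|\le s}+\,n^2\!\!\sum_{|\alpha|\le s-1}\Big)
\Big(\frac12\langle\cA_0W_\alpha,W_\alpha\rangle+\int\mathfrak e(\bF_\alpha,\bG_\alpha)\,\dif x\Big).
\]
Since $\sqrt\ep|\bv|\le1/2$, we have $cX^2\le\Gamma\le CX^2$. Add \eqref{fluid} and
\eqref{field}, and sum with weight $1$ for $m=s$ and weight $n^2$ for $m=s-1$. The
Cauchy--Schwarz inequality and \eqref{src} give
\[
\Gamma'+2c\cD^2\le C\big(b^2X^2+bX\cD+r_1X+r_2(\cD+X)\big).
\]
By Young's inequality, $\Gamma'+c\cD^2\le C(b^2\Gamma+r_1X+r_2^2)$. Since $b^2$ has bounded
integral, Gronwall's lemma yields
\[
\sup_{[0,T']}X^2+\int_0^{T'}\cD^2\,\dif t\le C\Big(X(0)^2+r\sup_{[0,T']}X+r^2\Big).
\]
One more use of Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P31}]
Choose $\eta=\eta(s,M)\le1$ so that $X\le\eta$ implies $\|W\|_{L^\infty}\le1/(2M)$. Suppose
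that the solution exists on $[0,T']$ and that
\begin{equation}\label{boot}
\sup_{[0,T']}X+\|\cD\|_{L^2(0,T')}\le\eta .
\end{equation}
Then $Y$ is $M'$-bounded on $[0,T']$ for some $M'=M'(s,M,T)\ge M$. If $\ep_1$ is small, also
$\sqrt\ep|\bu|\le1/2$. Take $K$ and $C_1\ge1$ from Lemma \ref{L32} with $M'$ in place of $M$,
and put $\delta_1=\eta/(2C_1)$.

If $\chi=1$, then $\mu>0$ by \eqref{visc}. So Proposition \ref{Pb} gives a local solution,
and \eqref{boot} holds for small $T'$. Whenever \eqref{boot} holds, Lemma \ref{L32} improves
its right side to $C_1(X(0)+r)\le\eta/2$. For fixed $\ep$, \eqref{boot} also keeps $Y$
bounded in $H^s$ with values in a compact subset of $\mathcal O$. By continuity and
Proposition \ref{Pb}, the solution extends to $[0,T]$ and satisfies \eqref{stab}.
\end{proof}

\section{Sharpness of the estimates and proof of Theorem \ref{T3}}\label{S4}

In this section the MHD solution is \eqref{Bel}, and $\bE^{\bA}=(e^{-t}+a\phi)\bB$. Note that
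$\ep(1+a)\le\ell\le C_s\ep(1+a)$ and $\theta^{\bA}|_{t=0}\ge1/2$.

\begin{proof}[Proof of Theorem \ref{T3}\,{\rm(i)}]
For any $\chi$ and any coefficients, the solution is given by $\rho=1$, $\bu=0$,
$\bE=p(t)\bB$, $\bH=q(t)\bB$ and $\theta=\theta(t)$, where
\[
\ep p'=q-p,\qquad q'=-p,\qquad\theta'=p^2,\qquad p(0)=1+a,\quad q(0)=1 .
\]
Estimate \eqref{rateE} with $\chi=0$ gives $p=e^{-t}+a\phi+O(\ell)$. The function
$m=q-\ep p$ satisfies $m'=-m-\ep p$. Therefore
\begin{align*}
q(T)&=\ep p(T)+e^{-T}\big(1-\ep(1+a)\big)-\ep\int_0^Te^{t-T}p(t)\,\dif t\\
&=e^{-T}-\ep(a+T)e^{-T}+O(\ep\ell).
\end{align*}
Hence $|q(T)-e^{-T}|\ge c\ell$ for small $\ep$.
\end{proof}

For part (ii) we perturb the data at a high frequency, chosen so that the Coulomb force acts
but the viscosity does not. We then compute the weak limit of the amplitude of the
perturbation.

\begin{proof}[Proof of Theorem \ref{T3}\,{\rm(ii)}]
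\emph{Step 1: the data.}
After passing to a subsequence we are in one of two cases. In each we define a time scale
$\sigma$ and an amplitude $d$:
\[
\text{(I)}\ \ a\text{ is bounded},\ \ \sigma=1,\ \ d=\ep;\qquad\qquad
\text{(II)}\ \ a\to\infty,\ \ \sigma=\ep,\ \ d=\ep a .
\]
Then $d\le\ell$, and $L\ell\le L'd$ for some constant $L'$. Fix $\Lambda>2L'/(1-e^{-2T})$ and
choose integers $k=k(\ep)$ with $kd\sqrt\sigma\to\Lambda$. Then $k\to\infty$. The assumption
$\mu=o(\ell^2)$ gives
\begin{equation}\label{k}
\sigma\mu k^2\to0 .
\end{equation}
Write $x=x_3$, $\p=\p_3$ and $\bB^\perp=e_3\times\bB$. Let $\psi(x)$ be the periodic function
of mean zero with $\p^s\psi=2d\cos kx$. Start from the data for which $\cE(0)=0$. In case (I),
add $\psi\bB^\perp$ to the velocity. In case (II), add $\ep^{-1/2}\psi e_3$ to the electric
field. Then $\cE(0)\le C_s\ell$ and $\|\bE_0^\ep\|_{L^\infty}=1+a+o(1)$.

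Suppose, for a contradiction, that for all small $\ep$ in the subsequence the solution exists
on $[0,T]$ and the left side of \eqref{rate} is at most $L\ell$. Then
\begin{equation}\label{hyp}
\sup_{[0,T]}\|(\rho-1,\bu,\bH-e^{-t}\bB)\|_s+\|\bE-\bE^{\bA}\|_{L^2H^s}\le L'd .
\end{equation}
The constants $C$ below may depend on $L'$ and $\Lambda$.

\emph{Step 2: reduction to one space variable.}
By uniqueness the solution depends only on $(t,x)$, and then $H_3=0$. Denote by
$\bu_\perp,\bj_\perp$ the parts of $\bu,\bj$ orthogonal to $e_3$, and put $D_t=\p_t+u_3\p$.
From \eqref{EM},
\begin{equation}\label{1d}
\ep D_tE_3+j_3=0,\qquad
\rho D_t\bu_\perp=\mu\p^2\bu_\perp+j_3\,e_3\times\bH+\ep\,\bj_\perp\p E_3,
\end{equation}
where $j_3=E_3+(\bu_\perp\times\bH)_3$.

We use the time $\tau=t/\sigma$, restricted to $[0,T]$, and put $D_\tau=\sigma D_t$. Let
$\bp=\ep\,\bj_\perp/(d\rho)$. In both cases \eqref{hyp} implies
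\begin{equation}\label{bds}
\|(E_3,j_3)\|_{L^2_\tau H^s}\le Cd\sigma^{-1/2},\qquad
\bp\to e^{-\tau}\bB\quad\text{in }L^2_\tau H^s .
\end{equation}
Indeed, $\|\bj-\bE^{\bA}\|_{L^2_\tau H^s}\le Cd\sigma^{-1/2}$. Moreover, $(\ep/d)\bE^{\bA}$
equals $(e^{-\tau}+ae^{-\tau/\ep})\bB$ in case (I), and $(e^{-\ep\tau}/a+e^{-\tau})\bB$ in
case (II).

\emph{Step 3: the amplitudes.}
Let $\xi$ solve $D_t\xi=0$ with $\xi(0,x)=x$, and put $\omega=e^{-ik\xi}$. This function is
periodic, and $D_\tau\omega=0$. In one variable $H^3\subset C^2$, so $\|u_3\|_{C^2}\le Cd$.
Hence $\p\xi\to1$ uniformly and $\p^2\xi$ is bounded. Define
\[
\by=\frac{\omega}{d}\,\p^s\bu_\perp,\qquad
z=\frac{\sqrt\sigma\,\omega}{d}\,\p^sE_3,\qquad
w=\frac{\sqrt\sigma\,\omega}{d}\,\p^sj_3 .
\]
By \eqref{hyp} and \eqref{bds}, along a further subsequence these converge weakly in
$L^2_\tau L^2$ to limits $\by_*,z_*,w_*$, and
\begin{equation}\label{ybd}
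\|\by_*\|_{L^\infty_\tau L^2}\le L' .
\end{equation}
Since $2e^{-ikx}\cos kx\rightharpoonup1$, the initial values $(\by,z)|_{\tau=0}$ converge
weakly to $(\bB^\perp,0)$ in case (I), and to $(0,1)$ in case (II).

We shall use the following fact. Let $f$ be bounded in $L^2_\tau H^s$, and let $g\to g_0$ in
$L^\infty_\tau H^s$ with $g_0$ smooth. Then
\begin{equation}\label{osc}
\omega\p^s(fg)-g_0\,\omega\p^sf\rightharpoonup0 .
\end{equation}
Indeed, $\p^s(f(g-g_0))\to0$ in $L^2_\tau L^2$, and $[\p^s,g_0]f$ is bounded in $L^2_\tau H^1$.
The product of the latter with $\omega=i\p\omega/(k\p\xi)$ tends weakly to zero, by an
integration by parts.

Applying \eqref{osc} to $d^{-1}\bu_\perp\times\bH$ in case (I), and using $\sigma\to0$ in case
(II), we obtain
\begin{equation}\label{w}
w_*=z_*+e^{-\tau}(\by_*\times\bB)_3\ \ \text{in case (I)},\qquad w_*=z_*\ \ \text{in case (II)}.
\end{equation}

\emph{Step 4: the limit equations.}
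Applying $\p^s$ to \eqref{1d} gives
\begin{align}
\frac\ep\sigma D_\tau z+w={}&-\frac{\ep\sqrt\sigma}{d}\,\omega[\p^s,u_3]\p E_3,\label{zeq}\\
D_\tau\by={}&-\frac\sigma d\,\omega[\p^s,u_3]\p\bu_\perp
+\frac{\sigma\mu}d\,\omega\p^s\Big(\frac{\p^2\bu_\perp}\rho\Big)\nonumber\\
&+\frac\sigma d\,\omega\p^s\Big(\frac{j_3\,e_3\times\bH}\rho\Big)
+\sigma\omega\p^s(\bp\,\p E_3).\label{yeq}
\end{align}
We pass to the limit against smooth test functions that vanish near $\tau=T$, so that the
initial values are retained. Since $u_3\to0$ in $C^1$, the operator $D_\tau$ becomes $\p_\tau$.

The right side of \eqref{zeq} is $O(\ep d)$ in $L^2_\tau L^2$, by \eqref{m3} and \eqref{bds}.
In case (I) we obtain $w_*=0$. In case (II) we obtain $\p_\tau z_*+z_*=0$ with $z_*(0)=1$, so
that $z_*=e^{-\tau}$.

Now consider the four terms on the right of \eqref{yeq}. The first is $O(d)$ in
$L^\infty_\tau L^2$. In the second we move two derivatives onto $\omega$ and the test function.
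Since $\|\rho^{-1}\p^2\bu_\perp\|_{s-2}\le Cd$, its contribution is $O(\sigma\mu k^2)$, which
tends to zero by \eqref{k}. The third is $O(\sqrt\ep)$ in $L^2_\tau L^2$ in case (II). In case
(I) it converges weakly to $e^{-\tau}w_*\bB^\perp=0$, by \eqref{osc}. By \eqref{m3} and
\eqref{bds}, the fourth differs by $O(d\sqrt\sigma)$ in $L^1_\tau L^2$ from
\[
\sigma\omega\p(\bp\,\p^sE_3)=d\sqrt\sigma\,\p(z\bp)+ikd\sqrt\sigma\,(\p\xi)\,z\bp .
\]
Here $\bp$ converges strongly and $z$ weakly, so the limit is $i\Lambda e^{-\tau}z_*\bB$. In
both cases, therefore,
\begin{equation}\label{ylim}
\p_\tau\by_*=i\Lambda e^{-\tau}z_*\bB .
\end{equation}

In case (I), \eqref{ylim} shows that $\by_*\cdot\bB^\perp=1$ for all $\tau$. Since
$\bB^\perp\times\bB=-e_3$ and $w_*=0$, relation \eqref{w} gives $z_*=e^{-\tau}$ in this case
too. In both cases $\by_*\cdot\bB=0$ at $\tau=0$, and \eqref{ylim} yields
\[
\by_*\cdot\bB=\frac{i\Lambda}2\big(1-e^{-2\tau}\big).
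\]
By the choice of $\Lambda$, this contradicts \eqref{ybd}.
\end{proof}

\end{document}
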